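\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\WG}{\mathcal W_G}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\title{Sharp estimates for symplectic capacities\\ of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
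\maketitle

\begin{abstract}
We prove that the Gromov width and Lu's pseudo symplectic capacities of a $2n$-dimensional symplectic toric manifold lie between $\frac{n+1}{2n}w$ and $w$, where $w$ is the lattice width of the moment polytope. The new part is the lower bound, which for $n\ge3$ was known with the constant $1/n$. A new upper bound for resolutions of cyclic quotients of $\CP^n$ shows that $\frac{n+1}{2n}$ is optimal whenever $n+1$ is prime, and that $1/2$ is the best constant valid in all dimensions. Related results on symplectic packings and on Lagrangian products are optimal in every dimension.
\end{abstract}

\section{Introduction and main results}

The Gromov width $\WG(M,\omega)$ is the supremum of the capacities $\pi r^2$ of the standard balls which embed symplectically in $(M,\omega)$. A symplectic toric manifold is determined by its moment polytope, but no formula is known which gives its Gromov width in terms of the polytope. Lu \cite{Lu1} estimated it from both sides by combinatorial data. In this paper we give estimates whose ratio is less than $2$ in every dimension, and we show that the constants are essentially the best possible.

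Lu's upper bounds pass through the pseudo symplectic capacities $C^{(2)}_{HZ}$ and $C^{(2\circ)}_{HZ}$ of \cite{Lu2}. They depend on two homology classes $\alpha_0,\alpha_\infty$. They are the suprema of $\max H$ over Hamiltonians $H\ge0$ which vanish near a cycle representing $\alpha_0$, are maximal near a cycle representing $\alpha_\infty$, and have no nonconstant (resp.\ nonconstant contractible) orbit of period less than $1$. The precise conditions are in \cite[\S1]{Lu1}. We only use the properties recalled in \S2.2. Throughout, $C$ stands for either of the two capacities, and $n\ge2$.

Let $\Sigma$ be a complete regular fan in $\R^n$ with primitive ray generators $u_1,\dots,u_d$, and let $X_\Sigma$ be its toric manifold. A strictly convex support function $\varphi$ for $\Sigma$ determines an invariant K\"ahler form, also denoted by $\varphi$, with moment polytope
$$\triangle_\varphi=\{x\in(\R^n)^*\mid\langle x,u\rangle\ge-\varphi(u)\ \ \forall u\in\R^n\}.$$
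Every closed symplectic toric manifold is of this form. We take $\T^n=\R^n/\Z^n$, which removes the factors $2\pi$ of \cite{Lu1}. Open subsets of $(\R^n)^*\times\R^n$ and of $(\R^n)^*\times\T^n$ carry the form $\omega_{\rm can}=\sum dx_i\wedge d\theta_i$. Theorem 1.1 of \cite{Lu1} says that
\begin{equation}\label{lu}
\WG(\Int\triangle_\varphi\times\T^n)\le\WG(X_\Sigma,\varphi)\le C(X_\Sigma,\varphi;pt,PD([\varphi]))\le\Lambda(\Sigma,\varphi).
\end{equation}
Here $\Lambda$ is the maximum of $\sum a_i\varphi(u_i)$ over the relations $\sum a_iu_i=0$ with $a_i\in\Z_{\ge0}$ and $1\le\sum a_i\le n+1$. For Fano manifolds Lu replaced $\Lambda$ by the minimum $\Upsilon$ over all nontrivial relations with $a_i\in\Z_{\ge0}$. He bounded the left side of \eqref{lu} from below by the size of an inscribed unimodular simplex.

For a convex body $K\subset(\R^n)^*$ and $u\in\R^n$ put
$$w(K,u)=\max_{y,y'\in K}\langle y-y',u\rangle,\qquad w(K)=\min_{u\in\Z^n\setminus\{0\}}w(K,u).$$
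The number $w(K)$ is the {\it lattice width}. Averkov, Hofscheier and Nill \cite{AHN} observed that $\Upsilon=w(\triangle_\varphi)$, and Bonala and Cupit-Foutou \cite{BC} proved $\WG\le w(\triangle_\varphi)$ without the Fano hypothesis. Equality holds in several families \cite{HLS,It2}. In the other direction, the best general estimate that we know of is $\WG\ge w(\triangle_\varphi)/n$. It follows from the bound of Ambro and Ito for Seshadri constants \cite[Theorem 4.10]{AI} together with \cite{McP}. For $n=2$ Ito \cite{It1} found the optimal constant, which is $3/4$.

The {\it Minkowski asymmetry} $s(K)$ is the least $s$ such that $-(K-x)\subset s(K-x)$ for some $x\in K$. It equals $1$ exactly when $K$ is centrally symmetric. By a classical theorem of Minkowski and Radon, taking the centroid for $x$ gives $s(K)\le n$ (see \cite[\S34]{BF}). Our first result is the following.

\begin{theorem}\label{main}
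Let $\Sigma$ and $\varphi$ be as above, and put $w=w(\triangle_\varphi)$ and $s=s(\triangle_\varphi)$. Then
\begin{equation}\label{lower}
\WG(X_\Sigma,\varphi)\ge\WG(\Int\triangle_\varphi\times\T^n)\ge\frac{s+1}{2s}\,w .
\end{equation}
Consequently
\begin{equation}\label{twosided}
\frac{n+1}{2n}\,w\le\WG(X_\Sigma,\varphi)\le C(X_\Sigma,\varphi;pt,PD([\varphi]))\le w .
\end{equation}
\end{theorem}

To test the lower bound one needs an obstruction stronger than the lattice width. Let $p\le n+1$ be an odd prime. Choose vectors $v_0,\dots,v_n$ spanning $\R^n$ such that
\begin{equation}\label{lattice}
v_0+\dots+v_n=0,\qquad \Z^n=\Z v_0+\dots+\Z v_n+\Z\cdot\frac1p\sum_{i=0}^n i\,v_i .
\end{equation}
(Start from any spanning vectors with sum zero, and identify the lattice on the right with $\Z^n$.) The proper subsets of $\{v_0,\dots,v_n\}$ generate a complete simplicial fan $\Sigma_0$. Let $\Sigma_{n,p}$ be a regular projective subdivision of $\Sigma_0$ which retains all regular cones of $\Sigma_0$.

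\begin{theorem}\label{sharp}
Every strictly convex support function $\varphi$ for $\Sigma=\Sigma_{n,p}$ satisfies
\begin{equation}\label{upper}
\WG(X_\Sigma,\varphi)\le\frac12\sum_{i=0}^n\varphi(v_i).
\end{equation}
For every $\varepsilon>0$ there is such a $\varphi$ with
$$\WG(X_\Sigma,\varphi)\le\Bigl(\frac{p}{2(p-1)}+\varepsilon\Bigr)\,w(\triangle_\varphi).$$
\end{theorem}

Theorem \ref{main} comes from a finer estimate, valid for all convex bodies. For $x\in K$ we measure the width of $K$ using only segments through $x$:
\begin{gather*}
\ell_x(K,u)=\max\{\langle y-y',u\rangle\mid y,y'\in K,\ x\in[y,y']\},\\
\mathcal L(K)=\sup_{x\in K}\ \min_{u\in\Z^n\setminus\{0\}}\ell_x(K,u).
\end{gather*}
The function $\ell_x(K,\cdot)$ is a norm on $\R^n$. The segments with an endpoint at $x$ show that $\ell_x(K,u)\ge\frac12w(K,u)$.

\begin{proposition}\label{chord}
For every convex body $K\subset(\R^n)^*$,
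$$\WG(\Int K\times\T^n)\ge\mathcal L(K)\ge\frac{s(K)+1}{2s(K)}\,w(K).$$
\end{proposition}

If one uses only $n$ segments, whose vectors are a fixed multiple of a lattice basis, the first inequality reduces to the simplex bound of \cite[Proposition 1.3]{Lu1} and the diamond bound of \cite{LMS}. Here any number of segments, in any real directions, is allowed.

\begin{corollary}\label{cor}
{\rm(i)} Let $\gamma_n$ be the infimum of $\WG(X_\Sigma,\varphi)/w(\triangle_\varphi)$ over all closed symplectic toric manifolds of dimension $2n$, and let $p$ be the largest prime not exceeding $n+1$. Then
\begin{equation}\label{gamma}
\frac12+\frac1{2n}\le\gamma_n\le\frac12+\frac1{2(p-1)} .
\end{equation}
Hence $\gamma_n=\frac{n+1}{2n}$ if $n+1$ is prime, $\gamma_n=\frac12+\frac{1+o(1)}{2n}$ as $n\to\infty$, and $\inf_n\gamma_n=\frac12$.

{\rm(ii)} Suppose that $\triangle_\varphi$ is centrally symmetric, or that all $u\in\Z^n$ with $w(\triangle_\varphi,u)<2w(\triangle_\varphi)$ lie on one line through the origin. Then
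$$\WG(X_\Sigma,\varphi)=C(X_\Sigma,\varphi;pt,PD([\varphi]))=w(\triangle_\varphi).$$
\end{corollary}

Our embeddings extend a recent construction of OpenAI \cite{OA}, which shows that $\WG(\Int K\times\Int K^\circ)=4$ when $K=-K$. Lemma \ref{ball} and the form of the map \eqref{Phi} below are taken from there. The passage from Lagrangian products to $\Int K\times\T^n$ is as in \cite{BBZ}. The centrally symmetric case of Corollary \ref{cor}(ii) already follows by combining these two papers with the known upper bound. In general, however, inscribing a symmetric body loses a factor of order $n$: a centrally symmetric body in the standard simplex has lattice width at most $2/(n+1)$. The new ingredient is Lemma \ref{lens}, which allows the common point to divide each segment in an arbitrary ratio.

\begin{remark}
Two questions remain open. When $n+1$ is composite we do not determine $\gamma_n$ within the interval \eqref{gamma}. Also, Theorem \ref{sharp} concerns only the Gromov width, and we do not know whether the last inequality in \eqref{twosided} can be strict. That inequality conflicts with \cite[Remark 1.5]{Lu1}, but the value of $\Upsilon$ given there is incorrect, as was noted in \cite{AHN}.
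\end{remark}

Section 2 collects the known facts that we need, and Section 3 contains the proofs. Two examples follow in Section 4. Section 5 treats symplectic packings and Lagrangian products.

\section{Preliminaries on toric manifolds}

\sub{2.1. Fans and symplectic toric manifolds.}
Our references are \cite{CLS} and \cite[\S2]{Lu1}. The open orbit of $(X_\Sigma,\varphi)$ is symplectomorphic to $\Int\triangle_\varphi\times\T^n$. If $D_i$ is the toric divisor of $u_i$, then a class $A\in H_2(X_\Sigma,\Z)$ has area
\begin{equation}\label{area}
\langle[\varphi],A\rangle=\sum_{i=1}^d\varphi(u_i)\,(A\cdot D_i).
\end{equation}
The one-parameter subgroup given by $u\in\Z^n\setminus\{0\}$ yields a holomorphic sphere through each point of the open orbit. Its area is $\varphi(u)+\varphi(-u)=w(\triangle_\varphi,u)$.

If $N_0\subset N$ are lattices of the same rank, the toric variety of a fan with respect to $N$ is the quotient by $N/N_0$ of the toric variety with respect to $N_0$ \cite[Proposition 3.3.7]{CLS}. Every projective fan has a regular projective subdivision which retains its regular cones, and the resulting resolution is an isomorphism over the smooth locus \cite[Theorem 11.1.9]{CLS}. In particular $\Sigma_{n,p}$ exists.

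\sub{2.2. Gromov--Witten invariants and upper bounds.}
We use the genus zero Gromov--Witten invariants of closed symplectic manifolds \cite{FO,LT}. They do not change under deformations of the symplectic form, and a class $A\ne0$ with a nonzero invariant has positive area. The following theorem combines known results.

\begin{theorem}\label{known}
$\WG(X_\Sigma,\varphi)\le C(X_\Sigma,\varphi;pt,PD([\varphi]))\le w(\triangle_\varphi)$.
\end{theorem}

\begin{proof}
The first inequality is part of \eqref{lu}. By \cite[(3.1), (3.2)]{Lu1}, the middle term is at most the area of any class $A\ne0$ having a nonzero genus zero invariant with a point constraint. By Koll\'ar \cite[proof of Theorem 4.2.10]{Ko} and Ruan \cite[Proposition 4.9]{Ru}, on a polarized uniruled manifold the class of a rational curve of least degree through a very general point has such an invariant; see also \cite[\S2]{BC}.

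Choose rational support functions $\varphi_j\to\varphi$ with $\varphi_j-\varphi$ strictly convex, and let $A_j$ be such a class for $\varphi_j$. The spheres of \S2.1 give
$$\langle[\varphi],A_j\rangle\le\langle[\varphi_j],A_j\rangle\le\varphi_j(u)+\varphi_j(-u)$$
for every $u\in\Z^n\setminus\{0\}$. Now let $j\to\infty$ and minimize over $u$.
\end{proof}

The next lemma is the obstruction principle of McDuff and Polterovich \cite{McP}, in the form we need.

\begin{lemma}\label{blow}
Let $(X,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n$, and let $\Theta:\widetilde X\to X$ be the blow-up of a point, with exceptional divisor $E$. Let $A\in H_2(\widetilde X,\Z)$ satisfy $A\cdot E=m>0$. Suppose that the unpointed genus zero stable maps of class $A$ form a finite nonempty set of embedded spheres with normal bundle $\mathcal O(-1)^{n-1}$. Then $\WG(X,\omega)\le\omega(\Theta_*A)/m$.
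\end{lemma}

\begin{proof}
We have $c_1(A)=3-n$, so the expected dimension is zero. Each sphere $\Gamma$ has $H^1(\Gamma,T\widetilde X|_\Gamma)=0$, so it is regular and counts $+1$. Thus the Gromov--Witten invariant of $A$ is nonzero.

Suppose that a closed ball of capacity $c$ embeds in $X$. Blowing it up gives a symplectic form on $\widetilde X$ in the class $\Theta^*[\omega]-c\,PD(E)$. Shrinking the ball shows that this form is deformation equivalent to a K\"ahler form (see \cite{McP} and \cite[\S7.1]{McS}). It is therefore positive on $A$, that is, $\omega(\Theta_*A)-cm>0$.
\end{proof}

\section{Proof of the Main Theorems}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c|z|^2=\frac1\pi d\theta\wedge dy$ for $z=\theta+iy\in\C$. The open unit disc is denoted by $\D$. We often use the scaling rule $\WG(\lambda U\times\mu V)=\lambda\mu\,\WG(U\times V)$ for open sets $U\subset(\R^n)^*$, $V\subset\R^n$ and $\lambda,\mu>0$.

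\sub{3.1. Balls in Lagrangian products.}
The key to Theorem \ref{main} is the following statement.

\begin{proposition}\label{key}
For every convex body $K\subset(\R^n)^*$, every $x\in K$ and every $r>0$,
$$\WG\bigl(\Int K\times\{\theta\in\R^n\mid\ell_x(K,\theta)<r\}\bigr)\ge2r .$$
\end{proposition}

We need two lemmas. The first is \cite[Theorem 2.1]{OA} up to scaling. We include its proof for completeness.

\begin{lemma}\label{ball}
Let $\Omega\subset\C^n$ be an open neighbourhood of $0$, and let $f:\Omega\to\C^N$ be holomorphic, with $f^{-1}(0)=\{0\}$ and $|f(z)|=O(|z|^k)$ at $0$, where $k\ge1$. Put $\tau=|f|^2$ and assume that $\{\tau\le t\}$ is compact for every $t<1$. Then for every $\varepsilon>0$ the set $U=\{\tau<1\}$, with the form $dd^c(\varepsilon|z|^2+\tau/k)$, has Gromov width at least $1$.
\end{lemma}

\begin{proof}
Fix $0<c<c'<1$. Choose a smooth convex increasing function $\chi$ on $(-\infty,0)$ which equals $e^t$ near $0$ and has slope $c'$ near $-\infty$. Then $\psi=\chi(\log\tau)/k$ is smooth and plurisubharmonic on $U\setminus\{0\}$. It equals $\tau/k$ outside a compact subset of $U$, and $\psi\le c'\log|z|^2+O(1)$ near $0$.

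Take $R_0>0$ with $\{|z|\le R_0\}\subset U$. For $0<\delta\le1$ put $\psi_\delta=c\log(|z|^2+\delta)-M$, where $M$ is so large that $\psi_\delta<\psi-2$ on $\{|z|=R_0\}$ for all these $\delta$. Since $c<c'$, there is $R\in(0,R_0)$, independent of $\delta$, such that $\psi_\delta>\psi+2$ for $0<|z|\le R$. On $\{|z|<R_0\}$ replace $\psi$ by a regularized maximum of $\psi$ and $\psi_\delta$. We obtain a smooth plurisubharmonic function $\tilde\psi$ on $U$, which equals $\psi_\delta$ for $|z|\le R$ and equals $\tau/k$ outside a compact set.

The forms $dd^c(\varepsilon|z|^2+(1-t)\tau/k+t\tilde\psi)$, $0\le t\le1$, are K\"ahler, and their $t$-derivative has a compactly supported primitive. By Moser's argument they are all symplectomorphic. On $\{|z|<R\}$ the last one is $dd^c\Psi(|z|^2)$, where $\Psi(t)=\varepsilon t+c\log(t+\delta)$. The map $z\mapsto(\Psi'(|z|^2)/\pi)^{1/2}z$ identifies this region with the standard ball of capacity $R^2\Psi'(R^2)>cR^2/(R^2+\delta)$. Let $\delta\to0$ and then $c\to1$.
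\end{proof}

For $a=1/2$ the domain in the second lemma is the lens of Gross \cite{Gro}, and the estimate is that of \cite[\S3]{OA}. The proof given there uses the reflection symmetry of the slices, so we argue differently.

\begin{lemma}\label{lens}
For each $a\in(0,1)$ there are a bounded convex domain $D\subset\{|\re z|<1/2\}$ containing $0$ and a biholomorphism $g:D\to\D$ with $g(0)=0$ which have the following property. For every $\eta>0$ and all sufficiently large integers $k$ there is a smooth real function $P$ of $z=\theta+iy\in D$ such that
\begin{gather}
\partial_yP=\rho_k:=\frac k\pi|g|^{2k-2}|g'|^2,\label{Pder}\\
-(1+\eta)(1-a)|g|^{2k}-\eta\ \le\ P\ \le\ (1+\eta)\,a\,|g|^{2k}+\eta .\label{Pbound}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: the domain.} Put $\alpha=\frac1{2\pi^2a(1-a)}$ and $\zeta_\pm=e^{\pm i\pi a}$. Using principal logarithms, define on $\D$
\begin{gather*}
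h(\zeta)=\alpha\bigl(\log(1-\zeta/\zeta_+)-\log(1-\zeta/\zeta_-)\bigr),\\
F(\zeta)=\int_0^\zeta h(t)\frac{dt}{t}=2i\alpha\sum_{m\ge1}\frac{\sin m\pi a}{m^2}\,\zeta^m .
\end{gather*}
The function $e^{h/\alpha}$ is a M\"obius map of $\D$ onto a half-plane whose boundary passes through $0$. Hence $h$ maps $\D$ conformally onto a horizontal strip. Since $\arg(1-e^{it})=(t-\pi)/2$ for $0<t<2\pi$, its boundary values are
\begin{equation}\label{bv}
\im h(e^{it})=\begin{cases}\ \ \dfrac1{2\pi a},&|t|<\pi a,\\[2mm]-\dfrac1{2\pi(1-a)},&\pi a<t<2\pi-\pi a.\end{cases}
\end{equation}
The strip is starlike with respect to $h(0)=0$. By the classical criteria for starlike and convex maps \cite[\S2.5]{Du},
$$\kappa:=\re\frac{\zeta h'}{h}=\re\Bigl(1+\frac{\zeta F''}{F'}\Bigr)>0\quad\text{on }\D,$$
and $F$ maps $\D$ conformally onto a convex domain $D$. Let $g=F^{-1}$.

The series shows that $F$ is continuous on $\overline\D$, so $D$ is bounded. It also shows that $\re F=0$ on the real axis. We have $\partial_t\re F(re^{it})=-\im h(re^{it})$. Integrate in $t$ and let $r\to1$. By \eqref{bv} and dominated convergence, $\re F(e^{it})$ decreases linearly from $1/2$ to $-1/2$ on $[-\pi a,\pi a]$, and increases linearly back to $1/2$ on the complementary arc. By the maximum principle, $|\re z|<1/2$ on $D$.

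\smallskip
{\it Step 2: vertical slices.} Regard $\zeta=g(z)$, $r=|\zeta|$ and $v=\im h(\zeta)$ as functions on $D$. From $\partial_y\zeta=i/F'(\zeta)$ and $h=\zeta F'$ we get
\begin{equation}\label{slice}
\partial_yv=\kappa>0,\qquad\partial_y(r^2)=\frac{2v}{|F'|^2},\qquad\partial_y(r^{2k})=2\pi v\rho_k .
\end{equation}
A nonempty vertical slice of $D$ is a bounded open interval, and $r\to1$ at both of its ends. So $r^2$ has a critical point on it, and $v=0$ there. Since $\partial_yv>0$, this zero $y_0(\theta)$ of $v$ is unique and depends smoothly on $\theta$. Define
$$P(\theta+iy)=\int_{y_0(\theta)}^y\rho_k(\theta+it)\,dt .$$
This function is smooth and satisfies \eqref{Pder}.

\smallskip
{\it Step 3: the middle part of the slices.} Put
$$v_+=\frac1{2\pi a(1+\eta)},\qquad v_-=-\frac1{2\pi(1-a)(1+\eta)},$$
and let $Q=\{\zeta\in\D\mid v_-\le\im h(\zeta)\le v_+\}$. We claim that
\begin{equation}\label{Mk}
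M_k:=\sup_Q\frac{\rho_k}{\kappa}=\sup_Q\frac{k\,r^{2k-2}}{\pi|F'|^2\kappa}\longrightarrow0\qquad(k\to\infty).
\end{equation}
The set $Q$ is bounded by two circular arcs which meet the unit circle transversally at $\zeta_\pm$. So if $\zeta\in Q$ and $r$ is close to $1$, then for one choice of sign $\sigma=1-\zeta/\zeta_\pm$ is small and $|\arg\sigma|\le\beta$, where $\beta<\pi/2$ is fixed. For such $\zeta$,
$$\re\frac1\sigma\ge\frac{\cos\beta}{|\sigma|},\qquad1-r\ge\frac{2\re\sigma-|\sigma|^2}{2}\ge\frac{|\sigma|\cos\beta}{2}.$$
Moreover $h=\pm\alpha\log|\sigma|+O(1)$ and $\zeta h'=\mp\alpha/\sigma+O(1)$. Therefore
$$r^2|F'|^2\kappa=\re(\zeta h'\bar h)=\alpha^2\log\frac1{|\sigma|}\cdot\re\frac1\sigma+O\Bigl(\frac1{|\sigma|}\Bigr).$$
It follows that $(1-r)|F'|^2\kappa\to\infty$ as $r\to1$ within $Q$. On the other hand, $k\,r^{2k-2}(1-r)\le k\,r^{k-1}(1-r)\le1$. So for each $\varepsilon>0$ there is $r_0<1$ such that $\rho_k/\kappa<\varepsilon$ on $Q\cap\{r>r_0\}$ for all $k$. On $\{r\le r_0\}$ the function $|F'|^2\kappa$ has a positive minimum, and $k\,r^{2k-2}\to0$ uniformly. This proves \eqref{Mk}.

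\smallskip
{\it Step 4: the estimate.} Let $y\ge y_0(\theta)$, so that $P\ge0$. On the interval of integration $v$ increases from $0$. By \eqref{slice}, the part where $v\le v_+$ contributes at most $M_k\int\partial_yv\le M_kv_+$. On the remaining part $\rho_k\le\partial_y(r^{2k})/(2\pi v_+)$. Hence
$$0\le P(z)\le M_kv_++(1+\eta)\,a\,|g(z)|^{2k}.$$
For $y\le y_0(\theta)$ we use $\rho_k\le-\partial_y(r^{2k})/(2\pi|v_-|)$ on the part where $v\le v_-$. In the same way we get
$$0\le-P(z)\le M_k|v_-|+(1+\eta)(1-a)|g(z)|^{2k}.$$
By \eqref{Mk}, these inequalities give \eqref{Pbound} for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $I_1,\dots,I_N\subset K$ be nondegenerate segments with a common point. Let $b_j$ be the difference of the endpoints of $I_j$, and suppose that the $b_j$ span $(\R^n)^*$. Put
$$T=\{\theta\in\R^n\mid|\langle b_j,\theta\rangle|<1/2,\ j=1,\dots,N\}.$$
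We shall prove that
\begin{equation}\label{finite}
\WG(\Int K\times T)\ge1 .
\end{equation}
This suffices. Indeed, by compactness, for each $\lambda<1$ there are finitely many segments through $x$ with $\max_j|\langle b_j,\cdot\rangle|\ge\lambda\,\ell_x(K,\cdot)$. Then $2\lambda r\,T\subset\{\ell_x(K,\cdot)<r\}$, and we let $\lambda\to1$.

To prove \eqref{finite} we may assume that the common point lies in $\Int K$ and is not an endpoint of any $I_j$. To see this, shrink all the segments by a homothety of ratio $\lambda<1$ centred in $\Int K$, and then lengthen them slightly at both ends. The new set $T$ is contained in $\lambda^{-1}T$, and again we let $\lambda\to1$. After a translation we thus have
$$0\in\Int K,\qquad I_j=[-(1-a_j)b_j,\ a_jb_j]\subset K,\qquad0<a_j<1 .$$

Let $D_j$ and $g_j$ be given by Lemma \ref{lens} for $a=a_j$. For $z=\theta+iy\in\C^n$ write $b_j(z)=\langle b_j,\theta\rangle+i\langle b_j,y\rangle$. The set
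$$\Omega=\{z\in\C^n\mid b_j(z)\in D_j,\ j=1,\dots,N\}$$
is an open neighbourhood of $0$. It is bounded because the $b_j$ span.

Fix $\eta>0$. Choose one $k$ for which Lemma \ref{lens} supplies functions $P_j$ on all the $D_j$, and put
$$f_j(z)=g_j(b_j(z))^k,\qquad\tau=\sum_j|f_j|^2,\qquad U=\{\tau<1\}.$$
The $f_j$ vanish to order $k$ at $0$ and have no other common zero. For $t<1$ the set $\{\tau\le t\}$ is compact, since on it each $b_j(z)$ stays in a compact subset of $D_j$. By Lemma \ref{ball}, the set $U$ with the form $\omega_\eta=dd^c(\pi\eta|z|^2+\tau/k)$ has Gromov width at least $1$.

Identify $\R^n$ with its dual by the Euclidean product, and define $\Phi:U\to(\R^n)^*\times\R^n$ by
\begin{equation}\label{Phi}
\Phi(z)=(\xi(z),-\theta),\qquad\xi(z)=\eta\,y+\sum_{j=1}^NP_j(b_j(z))\,b_j .
\end{equation}
By \eqref{Pder},
$$\Phi^*\omega_{\rm can}=\eta\sum_id\theta_i\wedge dy_i+\sum_j(\partial_yP_j)(b_j(z))\ d\langle b_j,\theta\rangle\wedge d\langle b_j,y\rangle=\omega_\eta .$$
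Each $P_j$ is nondecreasing on the vertical slices of $D_j$. So for $z=\theta+iy$ and $z'=\theta+iy'$ in $U$ we have
$$\langle\xi(z)-\xi(z'),y-y'\rangle\ge\eta|y-y'|^2 .$$
Thus $\Phi$ is injective, and hence a symplectic embedding.

It remains to locate the image. Since $D_j\subset\{|\re z|<1/2\}$, we have $-\theta\in T$. By \eqref{Pbound},
$$P_j(b_j(z))\,b_j\in(1+\eta)|f_j(z)|^2\,I_j+\eta\,[-b_j,b_j].$$
As $K$ is convex and contains $0$, we have $\sum_j|f_j|^2I_j\subset\tau K\subset K$ on $U$. Since $\Omega$ is bounded and $0\in\Int K$, it follows that $\xi(U)\subset(1+c_0\eta)\Int K$, where $c_0$ does not depend on $\eta$ or $k$. Therefore $(1+c_0\eta)\,\WG(\Int K\times T)\ge1$. Letting $\eta\to0$ gives \eqref{finite}.
\end{proof}

\sub{3.2. Proof of Proposition \ref{chord} and Theorem \ref{main}.}
Let $x\in K$ and $\delta=\min_{u\in\Z^n\setminus\{0\}}\ell_x(K,u)$. By the triangle inequality, the set $\{\ell_x(K,\cdot)<\delta/2\}$ projects injectively to $\T^n$. Proposition \ref{key} gives $\WG(\Int K\times\T^n)\ge\delta$. This proves the first inequality of Proposition \ref{chord}.

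Put $s=s(K)$ and translate $K$ so that $-K\subset sK$. For each $y\in K$ the segment $[-y/s,y]$ lies in $K$ and contains $0$. Hence for all $u\in\R^n$,
\begin{equation}\label{asym}
\ell_0(K,u)\ge\Bigl(1+\frac1s\Bigr)\max_{y\in K}|\langle y,u\rangle|\ge\frac{s+1}{2s}\,w(K,u).
\end{equation}
This proves the second inequality.

For $K=\triangle_\varphi$ we obtain \eqref{lower}, by \S2.1. Then \eqref{twosided} follows from $s\le n$ and Theorem \ref{known}.\qed

\sub{3.3. Proof of Theorem \ref{sharp}.}
With respect to the lattice $N_0=\sum\Z v_i$, the fan $\Sigma_0$ defines $\CP^n$. With respect to $\Z^n$ it defines $Y=\CP^n/G$, where the group $G\cong\Z/p$ is generated by
$$[z_0:z_1:\dots:z_n]\mapsto[z_0:\mu z_1:\dots:\mu^nz_n],\qquad\mu=e^{2\pi i/p}.$$
Let $Z\subset\CP^n$ be the fixed set of $G$. Since $p$ is prime, $G$ acts freely outside $Z$. So the resolution $X=X_\Sigma\to Y$ is an isomorphism over $(\CP^n\setminus Z)/G$, and we regard this set as an open subset of $X$. (For $p=n+1$ these quotients occur as a source of quasi-lines in \cite{BBI}.) The obstruction will come from the lines joining two points of one $G$-orbit, whose images in $X$ have a double point.

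\smallskip
{\it Step 1: the curves.} Let $y_j=[1:\mu^j:\dots:\mu^{nj}]$ for $j\in\Z/p$. As $p\le n+1$, Vandermonde's determinant shows that these points are linearly independent. Choose homogeneous coordinates $t_0,\dots,t_n$ in which they are the first $p$ coordinate points. For $i\ne j$ let $l_{ij}$ be the line through $y_i$ and $y_j$.

These lines avoid $Z$. Indeed, a fixed point on $l_{ij}$ would lie on $l_{i+k,j+k}$ for every $k$. Since $p\ge3$, each coordinate $t_m$ vanishes on one of these lines, which is a contradiction.

Let $\widetilde P$ be the blow-up of $\CP^n$ at the points $y_j$, with exceptional divisors $E_j$. Let $\Theta:\widetilde X\to X$ be the blow-up at their common image, with exceptional divisor $E$. The resolution induces a morphism $\nu:\widetilde X\to\widetilde P/G$, which is an isomorphism outside $\nu^{-1}(Z/G)$.

The strict transforms $\tilde l_{ij}\subset\widetilde P$ are pairwise disjoint. Their normal bundle is $\mathcal O(-1)^{n-1}$, because a line has normal bundle $\mathcal O(1)^{n-1}$ and two of its points have been blown up. As $p$ is odd, $G$ permutes them freely. They therefore descend to pairwise disjoint embedded spheres $\Gamma_1,\dots,\Gamma_{(p-1)/2}$ in $\widetilde X$. These spheres have normal bundle $\mathcal O(-1)^{n-1}$, avoid $\nu^{-1}(Z/G)$, and satisfy $\Gamma_k\cdot E=2$.

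\smallskip
{\it Step 2: a nef class.} Let $H$ be the hyperplane class, and put $L=2H-\sum E_j$ on $\widetilde P$. The quadratic monomials other than $t_0^2,\dots,t_{p-1}^2$ generate the ideal sheaf of the points $y_j$. So $L$ is base point free, and $L\cdot\Gamma\ge0$ for every irreducible curve $\Gamma\subset\widetilde P$.

Suppose that $L\cdot\Gamma=0$. Then $\Gamma$ lies in no $E_j$, since $L|_{E_j}$ is the hyperplane class. So $\Gamma$ is the strict transform of a curve $\Gamma'\subset\CP^n$ with
\begin{equation}\label{mult}
2\deg\Gamma'=\sum_j\operatorname{mult}_{y_j}\Gamma' .
\end{equation}
In particular $\Gamma'$ passes through some $y_j$. The morphism defined by $L$ contracts $\Gamma$. Hence $[t_jt_m]_{m\ne j}=[t_m]_{m\ne j}$ is constant on a dense open subset of $\Gamma'$, and $\Gamma'$ is a line through $y_j$. By \eqref{mult} it contains a second point $y_i$. So $\Gamma=\tilde l_{ij}$.

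The class $L$ is $G$-invariant, so it is the pull-back of a class $L'\in H^2(\widetilde P/G,\Q)$. Every irreducible curve in $\widetilde P/G$ is the image of one in $\widetilde P$. Hence $\nu^*L'$ is nonnegative on all irreducible curves in $\widetilde X$. It vanishes on the $\Gamma_k$, and any other irreducible curve on which it vanishes lies in $\nu^{-1}(Z/G)$.

\smallskip
{\it Step 3: proof of \eqref{upper}.} Let $A=[\Gamma_1]$, and consider an unpointed genus zero stable map of class $A$. The class $\nu^*L'$ vanishes on each of its components. Its image is connected, so by Step 2 it either equals some $\Gamma_k$ or lies in $\nu^{-1}(Z/G)$. The second case is impossible, because $\nu^{-1}(Z/G)$ is disjoint from $E$ and $A\cdot E=2$. In the first case $A\cdot E=\Gamma_k\cdot E$ shows that the map has degree one onto $\Gamma_k$. By stability it has no constant components, so it is an isomorphism onto $\Gamma_k$. Lemma \ref{blow} now gives
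$$\WG(X,\varphi)\le\tfrac12\langle[\varphi],\Theta_*A\rangle .$$

The lines in $\CP^n$ which avoid $Z$ form a nonempty Zariski open family. So $\Theta_*A$ is the class of the image of a general line under the \'etale toric map $\CP^n\setminus Z\to X$. Such a line meets each coordinate hyperplane once, transversally and at a general point. Thus $\Theta_*A$ has intersection number $1$ with the toric divisors of $v_0,\dots,v_n$, and $0$ with all the others. The $v_i$ are primitive in $\Z^n$, because the map is unramified at these points. By \eqref{area}, $\langle[\varphi],\Theta_*A\rangle=\sum\varphi(v_i)$. This proves \eqref{upper}.

\smallskip
{\it Step 4: comparison with the lattice width.} Consider the simplex
$$S=\Bigl\{x\in(\R^n)^*\Bigm|\langle x,v_i\rangle\ge-\frac1{n+1},\ i=0,\dots,n\Bigr\}.$$
The functions $\langle x,v_i\rangle+\frac1{n+1}$ are its barycentric coordinates. Hence
\begin{equation}\label{osc}
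w\Bigl(S,\sum c_iv_i\Bigr)=\max_ic_i-\min_ic_i .
\end{equation}
For a nonzero vector of $N_0$ this is at least $1$. By \eqref{lattice}, a vector of $\Z^n\setminus N_0$ can be written with $c_i\in mi/p+\Z$, where $p\nmid m$. Since $p$ is prime and $p\le n+1$, the $c_i$ then take at least $p$ distinct values in $\frac1p\Z$. So \eqref{osc} is at least $(p-1)/p$, with equality when all $c_i\in[0,1)$. Therefore $w(S)=(p-1)/p$.

The function $\varphi_S(u)=-\min_{x\in S}\langle x,u\rangle$ is convex, is linear on the cones of $\Sigma$, and satisfies $\sum\varphi_S(v_i)=1$. Fix a strictly convex support function $\psi$ for $\Sigma$. For $t>0$ the function $\varphi_t=\varphi_S+t\psi$ is strictly convex for $\Sigma$, and $\triangle_{\varphi_t}=S+t\triangle_\psi$. Thus
\begin{equation}\label{family}
w(\triangle_{\varphi_t})\ge\frac{p-1}{p},\qquad\WG(X,\varphi_t)\le\frac12+\frac t2\sum_{i=0}^n\psi(v_i).
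\end{equation}
Taking $t$ small completes the proof.\qed

\sub{3.4. Proof of Corollary \ref{cor}.}
The bounds \eqref{gamma} follow from Theorems \ref{main} and \ref{sharp}. The asymptotic statement holds because $p/n\to1$, by the prime number theorem. The first case of (ii) is Theorem \ref{main} with $s=1$.

In the second case write $K=\triangle_\varphi$. Choose $u_0\in\Z^n\setminus\{0\}$ and $y,y'\in K$ with $\langle y-y',u_0\rangle=w(K,u_0)=w(K)$, and take $x=y$. Then $\ell_x(K,u)\ge w(K)$ for the nonzero integer multiples $u$ of the primitive vector $u_0$. For all other nonzero $u\in\Z^n$ we have $\ell_x(K,u)\ge\frac12w(K,u)\ge w(K)$. So $\mathcal L(K)\ge w(K)$, and we apply Proposition \ref{chord} and Theorem \ref{known}.\qed

\section{Examples}

\begin{example}
Let $W$ be Sato's toric Fano fourfold, considered in \cite[Example 4.3]{Lu1}. Its ray generators are those of $\CP^2\times\CP^2$, with $u_1+u_2+u_3=u_4+u_5+u_6=0$, together with $u_{6+i}=u_i+u_{3+i}$ for $i=1,2,3$. Let $\varphi$ take the value $1$ on all nine generators. In the coordinates $X_i=\langle x,u_i\rangle+1$ and $Y_i=\langle x,u_{3+i}\rangle+1$, the polytope $\triangle_\varphi$ is given by
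$$\sum X_i=\sum Y_i=3,\qquad X_i\ge0,\quad Y_i\ge0,\quad X_i+Y_i\ge1\qquad(i=1,2,3).$$
In particular $w(\triangle_\varphi)\le w(\triangle_\varphi,u_1)\le3$.

For $\{i,j,k\}=\{1,2,3\}$, the segment from $X=3e_i$ to $X=\frac32(e_j+e_k)$ with $Y=(1,1,1)$ lies in $\triangle_\varphi$ and passes through $x=0$. Its vector pairs with $u=\sum_{l=1}^6m_lu_l$ to give $3\bigl(m_i-\frac12(m_j+m_k)\bigr)$. If the integers $m_1,m_2,m_3$ are not all equal, then one of them is strictly largest or strictly smallest, and the corresponding pairing has absolute value at least $3$. The same holds for $m_4,m_5,m_6$, with $X$ and $Y$ interchanged. Hence $\mathcal L(\triangle_\varphi)\ge3$, and
$$\WG(W,\varphi)=C(W,\varphi;pt,PD([\varphi]))=3 .$$
This corrects the value $1$ stated in \cite[(4.4)]{Lu1}, which rests on a miscalculation of $\Upsilon$.
\end{example}

\begin{example}
Let $p=n+1$ be prime, and let $(X,\varphi_t)$ be as in \eqref{family}. Theorem \ref{main} gives $\WG(X,\varphi_t)\ge1/2$. The simplex $S$ is the moment polytope of $\CP^n/G$, so $n!\operatorname{vol}S=1/p$. Hence, as $t\to0$,
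$$\WG(X,\varphi_t)\to\frac12,\qquad w(\triangle_{\varphi_t})\to\frac n{n+1},\qquad(n!\operatorname{vol}\triangle_{\varphi_t})^{1/n}\to(n+1)^{-1/n}.$$
The last two limits tend to $1$ as $n\to\infty$. So in high dimensions the Gromov width can be about half of both the lattice width bound and the volume bound. For $n=2$ these are resolutions of the cubic surface with three $A_2$ singularities, which were used in \cite[Example 5.6]{HLS} and \cite{It1}.
\end{example}

\section{Related results}

Proposition \ref{key} and \eqref{asym} show that for every convex body $K$ and every $r>0$,
\begin{equation}\label{prod}
\WG\bigl(\Int K\times\{\theta\mid w(K,\theta)<r\}\bigr)\ge\Bigl(1+\frac1{s(K)}\Bigr)r .
\end{equation}
We give two consequences whose sharpness needs no primality assumption.

\sub{5.1. Symplectic packings in toric manifolds.}
Separated points of $\T^n$ give disjoint balls.

\begin{theorem}\label{pack}
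Let $\theta_1,\dots,\theta_m\in\R^n$ and $0<\delta\le w(\triangle_\varphi)$. Suppose that $w(\triangle_\varphi,\theta_i-\theta_j+u)\ge\delta$ for all $i\ne j$ and all $u\in\Z^n$. Then for every $c<\frac{n+1}{2n}\delta$ the manifold $(X_\Sigma,\varphi)$ contains $m$ disjoint symplectic balls of capacity $c$. The constant $\frac{n+1}{2n}$ is optimal for every $n\ge2$.
\end{theorem}

\begin{proof}
The sets $\theta_i+\{w(\triangle_\varphi,\cdot)<\delta/2\}$ project injectively to $\T^n$, with pairwise disjoint images. The first claim follows by applying \eqref{prod} to each of them.

For the second claim take $\CP^n$ with lines of area $1$, and let $v_0,\dots,v_n$ be the generators of its fan. Put $\theta_1=0$ and $\theta_2=\frac1{n+1}\sum i\,v_i$. Every vector of $\theta_2+\Z^n$ is a combination of the $v_i$ with $n+1$ distinct coefficients in $\frac1{n+1}\Z$. By \eqref{osc}, the hypothesis holds with $\delta=n/(n+1)$. A larger constant would give two disjoint balls of capacity greater than $1/2$. This contradicts Gromov's theorem that the capacities of two disjoint balls in $\CP^n$ have sum at most $1$ (see \cite{Gr,McP}).
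\end{proof}

\sub{5.2. Lagrangian products of nonsymmetric bodies.}
Akopyan, Karasev and Petrov \cite{AKP} proved that closed billiard trajectories in $K$ have length at least $1+1/n$ in the norm with unit ball $K-K$. This is a lower bound for the Hofer--Zehnder capacity of $K\times(K-K)^\circ$. The same bound holds for the Gromov width, and hence for every normalized capacity.

\begin{theorem}
For every convex body $K\subset(\R^n)^*$,
$$\WG\bigl(\Int K\times\Int(K-K)^\circ\bigr)\ge1+\frac1{s(K)}\ge1+\frac1n .$$
If $K$ is a simplex, both inequalities are equalities.
\end{theorem}

\begin{proof}
Since $\Int(K-K)^\circ=\{w(K,\cdot)<1\}$, the lower bound is \eqref{prod}. The left side is invariant under affine transformations of $K$, so it has the same value $c$ for all simplices. The proof of Theorem \ref{pack} gives two disjoint open subsets of $\CP^n$, each of Gromov width $\frac{n}{2(n+1)}c$. By Gromov's theorem, $c\le1+1/n$.
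\end{proof}

The case $s(K)=1$ is the lower bound in the main theorem of \cite{OA}.

\end{document}
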